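# Interaction Picture Simulation in Linear Time with a Random Clock

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulation in the interaction picture aims to remove a large, fast-forwardable term $A$ from the cost of evolving under $H=A+B$. Existing algorithms either retain a factor of $\log\|A\|$ or avoid it at a cost that is quadratic in time and polynomial in the inverse error. We give a randomized protocol with neither drawback. It makes the optimal number of queries to a block encoding of $B$ and $O((\|B\|t+\log(1/\epsilon))\log(1/\epsilon))$ queries to controlled evolutions under $A$. Its gate and ancilla counts are also independent of $A$. We prove that $\Omega(\|B\|t+\log(1/\epsilon))$ evolutions under $A$ are necessary and that they cannot be made at deterministic times. At constant error the protocol is therefore optimal in both oracles at once.

## 1 Introduction

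Many Hamiltonians have the form $H=A+B$, where $A$ is very large but $W(s)=e^{-iAs}$ is easy to implement for every $s$. Electric energies in lattice gauge theory, matter potentials in neutrino physics and penalty terms are examples. Qubitization [3,4] pays linearly for $\|A\|$. In the interaction picture only $B$ generates the motion, but it now oscillates at frequencies up to $2\|A\|$, and a simulation must resolve these oscillations.

One approach holds the time in a quantum clock register, as in the truncated Dyson series of Low and Wiebe [2] and in Magnus methods [7]. Chen, Gao, Wang and Zhou [9] recently used transducers to reach the optimal number of queries to the time-dependent block encoding, and [10] gave a gate-efficient implementation. The clock in these algorithms grows with $\log\|A\|$, and every query applies a controlled evolution under $A$ for each clock qubit. Low's multivariate quantum signal processing [11] optimizes weighted query costs for sums of Hamiltonians, with a bound that grows with the normalization of every summand.

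A second approach samples the time classically [5,6]. Rajput, Roggero and Wiebe [1] combined such sampling with qubitization and obtained a cost independent of $A$. For a block encoding of $B$ with normalization $\lambda$, and $\|B\|\le\beta$, their Theorem 4.2 uses

$$O\!\left(\lambda t+\frac{\beta^2t^2}{\epsilon}\,\frac{\log(\beta t/\epsilon)}{\log\log(\beta t/\epsilon)}\right)$$

queries. Later randomized product formulas [8] improve the order in the strength of $B$, but remain polynomial in $1/\epsilon$.

We develop a hybrid of the two approaches that lowers this total to

$$O\big(\lambda t+(\beta t+L)L\big),\qquad L=\log(1/\epsilon).$$

Table 1 lists the two oracles separately, in terms of

$$q=\lambda t+\frac{L}{\log(e+L/(\lambda t))},\qquad r=\min\{q,\ \beta t+L\},\qquad \Lambda=\log\frac{\lambda t(1+\|A\|t)}{\epsilon}.$$

| Algorithm | Queries to the block encoding of $B$ | Queries to $W$ |
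|---|---|---|
| Dyson series [2] | $\lambda t\,\frac{\log(\lambda t/\epsilon)}{\log\log(\lambda t/\epsilon)}$ | $\lambda t\,\frac{\log(\lambda t/\epsilon)}{\log\log(\lambda t/\epsilon)}\,\Lambda$ |
| qDRIFT + qubitization [1] | $\lambda t+\frac{\beta^2t^2}{\epsilon}\frac{\log(\beta t/\epsilon)}{\log\log(\beta t/\epsilon)}$ | $\beta^2t^2/\epsilon$ |
| Transducer [9,10] | $q$ | $q\Lambda$ |
| **Random clock [Th. 4.5]** | $q$ | $rL$ |
| Lower bounds | $q$, for $\beta=\lambda$ [4] | $\beta t+L$ [Th. 5.1] |

*Table 1: Asymptotic query counts for $\beta t\ge1$. For [2,9,10], each clock-controlled evolution is expanded into its binary powers.*

Compared with [9,10], the number of evolutions under $A$ loses the factors $\log\|A\|$ and $\log t$, and it scales with the norm of $B$ rather than its normalization. At constant error it is $\Theta(\beta t)$. In general, a factor of at most $L$ separates our upper and lower bounds, and we do not close this gap.

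Two ideas give the improvement. First, we draw the spacing and offset of the clock grid at random, so that no frequency is likely to alias. Second, on such a grid the $\nu$th clock qubit matters only with exponentially small weight in $\nu$. We can then apply its evolution once every $\nu^2$ steps, and $\sum_\nu\nu^{-2}$ converges.

Several tools come from earlier work. Transducers and their scheduling are due to Belovs, Jeffery and Yolcu [12]. Section 3 adapts the construction and filter of [9], which also considers a continuous clock, using the delay lines and analytic continuation of [11]. A related dyadic decomposition of the clock appears in [10]. Random dilations and shifts were used for numerical integration by Krieg and Novak [13] and Ullrich [14].

Section 2 reviews the oracles and transducers. Section 3 gives a protocol with an idealized continuous clock, and Section 4 turns it into a finite circuit. Section 5 proves the lower bounds, and Section 6 treats collective neutrino oscillations. Gates are counted in Appendix A.

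## 2 Standard Tools of Quantum Simulation

### 2.1 Oracles and the Interaction Picture

Let $A$ and $B$ be Hermitian operators on a finite-dimensional space $\mathcal H$. We know $\beta$ and $\lambda$ with $\|B\|\le\beta\le\lambda$, and we assume $\beta t\ge1$ and $0<\epsilon\le1/4$. No bound on $\|A\|$ is given. There are two oracles:

1. A Hermitian unitary $U_B=\mathrm{PREPARE}^\dagger\,\mathrm{SELECT}\,\mathrm{PREPARE}$ with $\langle0^a|U_B|0^a\rangle=B/\lambda$. We write $P=|0^a\rangle\langle0^a|$.
2. The evolution $W(s)=e^{-iAs}$, for a classically specified real number $s$.

Either may be controlled on a qubit. The protocol of [1] does not control $W$, but the control costs only a constant factor for the diagonal terms that arise in applications. In the interaction picture the block encoding becomes $U_B(u)=W(-u)U_BW(u)$.

The normalization can be raised to any $\lambda/\cos\theta$ with two queries and one more qubit, since

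$$\begin{pmatrix}1&0\\0&U_B\end{pmatrix}\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}\begin{pmatrix}U_B&0\\0&1\end{pmatrix}=\begin{pmatrix}U_B\cos\theta&\sin\theta\\ \sin\theta&-U_B\cos\theta\end{pmatrix}.$$

For a random vector let $\|v\|_{\rm rms}=(\mathbb E\|v\|^2)^{1/2}$. A random circuit $\widetilde U$ *simulates $H$ to error $\epsilon$* if

$$\big\|\widetilde U|0\rangle\psi-|0\rangle e^{-iHt}\psi\big\|_{\rm rms}\le\epsilon \tag{1}$$

for every fixed unit vector $\psi$ of the system and a reference. The averaged channel is then within $2\epsilon$ of the ideal one in diamond norm. The reference plays no role in the proofs and is suppressed.

### 2.2 Transducers with Delay Lines

A *network* consists of a public space $\mathcal H_0$, further spaces $\mathcal H_\nu$ called *lines*, and a unitary *junction* $S$ on $\mathcal H_0\oplus\bigoplus_\nu\mathcal H_\nu$. Each line has a unitary $U_\nu$ and an integer delay $d_\nu\ge1$.

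The network runs in ticks $n=0,1,\dots$. At tick $n$, the junction acts on the $n$th copy of $\mathcal H_0$, called slot $n$, and on the vectors returning from the lines. A vector sent into line $\nu$ returns $d_\nu$ ticks later, multiplied by $U_\nu$.

In a circuit, direct sums are indexed by a label register. We store $d_\nu$ copies of line $\nu$ and use copy $n\bmod d_\nu$ at tick $n$. At the start of every tick that is a positive multiple of $d_\nu$, one controlled call applies $U_\nu$ to all copies. Each stored vector receives exactly one application, so **$N$ ticks cost at most $N/d_\nu$ calls to $U_\nu$.**

For $|z|<1$, the equation

$$S\Big(\xi\oplus\bigoplus_\nu z^{d_\nu}U_\nu v_\nu\Big)=F(z)\xi\oplus\bigoplus_\nu v_\nu \tag{2}$$

has a unique solution. It defines an analytic function $F(z)=\sum_nF_nz^n$, and unitarity gives $\|F(z)\|\le1$. If the lines start empty, an input $\xi$ in slot $j$ contributes $F_n\xi$ to the output in slot $j+n$.

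**Lemma 2.1 (Windows; cf. [9,11]).** *Let $D$ be a random variable on $\{0,\dots,3N\}$, let $D_0$ be independent and uniform on $\{0,\dots,N-1\}$, and put $g(z)=\mathbb E\,z^{-D-D_0}$. A run of $4N$ ticks, placed between two state preparations on the labels, block-encodes $\widetilde F/2$, where*

$$\widetilde F=\frac1{2\pi i}\oint_{|z|=1/2}\frac{F(z)g(z)}{z(1-z)}\,dz. \tag{3}$$

*Proof.* Prepare the uniform superposition of slots $0,\dots,N-1$. After the run, project on the vector whose amplitude in slot $n<4N$ is $\Pr[D+N-1\ge n]/(2\sqrt N)$. Its norm is at most one, and we place the missing norm on an unused label. The encoded operator is

$$\frac1{2N}\sum_{j<N}\sum_n\Pr[D+N-1-j\ge n]\,F_n=\frac12\,\mathbb E\sum_{n\le D+D_0}F_n .$$

The last sum is the coefficient of $z^{D+D_0}$ in $F(z)/(1-z)$. ∎

A *steady state* is a triple $(\xi,\xi',(v_\nu))$ with $S(\xi\oplus\bigoplus_\nu U_\nu v_\nu)=\xi'\oplus\bigoplus_\nu v_\nu$. The vectors $v_\nu$ form the catalyst of [12]. The next lemma adapts the composition argument given there.

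**Lemma 2.2 (Pipelining).** *For $s=1,\dots,Q$, let $\mathcal N_s$ be networks with a common public space and common delays, with junctions $S_s$, line unitaries $U_{s\nu}$ and steady states $(\xi_s,\xi_s',(v_{s\nu}))$. Let $T_s$ be unitaries on the public space. There is a circuit, not depending on the steady states, that maps any $|0\rangle\xi_0'$ to within*

$$\sum_{s=1}^Q\|T_s\xi'_{s-1}-\xi_s\|+2\Big(\frac1Q\sum_{s,\nu}d_\nu\|v_{s\nu}\|^2\Big)^{1/2} \tag{4}$$

*of $|0\rangle\xi_Q'$. It makes at most $2Q$ calls to each of $\bigoplus_sT_s$ and $\bigoplus_sS_s$, and at most $2Q/d_\nu$ calls to $\bigoplus_sU_{s\nu}$.*

*Proof.* Connect the networks in series, placing before $\mathcal N_s$ a line of delay one that applies $T_s$. Let $e$ be the uniform superposition of $Q$ slots. Feed in $e\otimes\xi_0'$ at ticks $0,\dots,Q-1$, run for $2Q$ ticks, and unprepare $e$ on slots $Q,\dots,2Q-1$.

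For the analysis, let $\Theta_s$ be the unitary that applies $T_s$ to $Q$ slots and then runs $\mathcal N_s$ on them. It acts on these slots and on the contents of the lines of $\mathcal N_s$. Let $\mathbf v$ fill each of the $d_\nu$ positions of every line $(s,\nu)$ with $v_{s\nu}/\sqrt Q$. Then

$$\Theta_s\big((e\otimes T_s^\dagger\xi_s)\oplus\mathbf v\big)=(e\otimes\xi_s')\oplus\mathbf v .$$

Hence $\Theta=\Theta_Q\cdots\Theta_1$ maps $(e\otimes\xi_0')\oplus\mathbf v$ to $(e\otimes\xi_Q')\oplus\mathbf v$, up to the first term of (4). Deleting $\mathbf v$ from both vectors adds at most $2\|\mathbf v\|$, which is the second term.

By causality, the actual output in slots $Q,\dots,2Q-1$ equals the public part of $\Theta((e\otimes\xi_0')\oplus0)$. By unitarity, the remaining parts of the two vectors have equal norm. The same bound therefore holds for the circuit. ∎

## 3 Continuous Clock Protocol

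We first simulate $H$ with a clock that takes all values in an interval. The procedure is as follows:

1. Divide $[0,t]$ into $R$ cells, each with its own interaction frame.
2. Build a network whose function $F$ has $F(1)=e^{-iHt}$.
3. Extract $F(1)$ using Lemma 2.1 and amplitude amplification.

If $\lambda t<L$, take $R=\lceil\lambda t\rceil$. Otherwise take $R=\lceil\beta t+L\rceil$. We call these the short-time and long-time cases. Choose the unit of time so that $t=R$, and raise $\lambda$ to the integer $k=\lceil\lambda\rceil$. Now $\|B\|\le1$, and $k=1$ in the short-time case.

The clock space is $\mathcal X=\mathbb C\oplus L^2[0,1]$. We call its summands the *carrier* and the *port*. Define

$$\mathsf K(c\oplus\phi)=\Big(-\frac1{\sqrt2}\int_0^1\phi\Big)\oplus\Big(\frac c{\sqrt2}+\frac12\int_0^1\operatorname{sgn}(u-v)\phi(v)\,dv\Big).$$

This operator is bounded and anti-Hermitian, so $\mathsf C=(1-\mathsf K)(1+\mathsf K)^{-1}$ is unitary. For a function $\psi$ with derivative $\dot\psi\in L^2$, applying $1\pm\mathsf K$ to $\frac{\psi(0)+\psi(1)}2\oplus\frac{\dot\psi}{\sqrt2}$ gives

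$$\mathsf C\Big(\psi(0)\oplus\frac{\dot\psi+\psi}{\sqrt2}\Big)=\psi(1)\oplus\frac{\dot\psi-\psi}{\sqrt2}. \tag{5}$$

**Definition 3.1.** Let $\mathcal R$ be a finite ancilla register that includes the ancillas of $U_B$. The *plain gates* on $\mathcal X\otimes\mathcal R\otimes\mathcal H$ are:

- (i) query-free unitaries on $\mathcal R$, possibly different on the carrier and the port;
- (ii) controlled $W(\pm1)$;
- (iii) controlled multiplication by $U_B(u)$ on the port.

A *stage* is a sequence of plain gates, with at most one of type (ii) and at most $k$ of type (iii), followed by $\mathsf C^{\pm1}$ controlled on a projector in $\mathcal R$. The projector may be zero. A *clock circuit* is a sequence of stages.

**Theorem 3.2 (Continuous Clock Simulation).** *Let $|0\rangle$ denote the carrier with $\mathcal R$ in its zero state. There is a circuit that maps $|0\rangle\psi$ to within $\epsilon$ of $|0\rangle e^{-iHt}\psi$ for every unit vector $\psi$. It consists of gates of type (i) and three clock circuits of $Q$ stages each, where $Q=O(r)$ and $Qk=O(q)$.*

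*Proof.* Each network has a *clock line* containing one copy of $\mathcal X$ per cell, tensored with the system and the ancillas of $U_B$. The junction sends the public input to the first carrier, each returning carrier to the next cell, and the last carrier to the public output. Write $\mathsf C_P$ for $\mathsf C$ controlled on $P$. We consider inputs in the range of $P$.

Since $U_B(u)^2=1$, the relation $f=izU_B(u)f'$ is equivalent to

$$f+f'=-\frac{1-z^2+2izU_B(u)}{1+z^2}\,(f-f'). \tag{6}$$

Put

$$G_0(z)=\frac{k(1-z^2)+2izB}{1+z^2}.$$

For $|z|<1$ this has positive Hermitian part, because it is a compression of $k(1+izU_B)(1-izU_B)^{-1}$.

*Short times.* The clock line is the only line, and it has delay one. It applies $\mathsf C_P$, then $W(1)$ on the carriers and $iU_B(u)$ on the ports. The junction returns each port to itself.

We solve (2) in one cell. Let $f$ and $f'$ be the port vectors before and after $\mathsf C_P$. By (5), $f-f'=\sqrt2\,\psi$ and $P(f+f')=\sqrt2\,\dot\psi$. Equation (6) then becomes $\dot\psi=-W(-u)G_0W(u)\psi$, so $W(1)\psi(1)=e^{-iA-G_0}\psi(0)$. Multiplying over the cells gives

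$$F(z)=z^Re^{-R(iA+G_0(z))}.$$

This function is analytic except at $\pm i$, and $F(1)=e^{-iHt}$.

Apply Lemma 2.1 with $N=M\ge2R$ and $D=R+2\,\mathrm{Binomial}(M,1/2)$. Then

$$z^Rg(z)=\Big(\frac{1+z^{-2}}2\Big)^M\frac1M\sum_{j<M}z^{-j}.$$

The integrand of (3) is $O(|z|^{-2})$ at infinity and has residue $-F(1)$ at $z=1$. Thus $F(1)-\widetilde F$ is the sum of its residues at $\pm i$.

On the circles $|z\mp i|=\rho=R/M$ we have

$$\|G_0\|\le5/\rho,\qquad |1+z^{-2}|/2\le5\rho,\qquad |z|\ge1/2.$$

We also have $\|e^{-R(iA+G)}\|\le e^{R\|G\|}$ for every $G$, since $A$ is Hermitian. It follows that

$$\|\widetilde F-F(1)\|=O\big((10e^5R/M)^M\big).$$

By [4, Lemma 59], $(y/M)^M\le\delta$ holds for some $M=O\big(y+\frac{\log(1/\delta)}{\log(e+\log(1/\delta)/y)}\big)$. So $M=O(q)$ makes the error an arbitrarily small constant times $\epsilon^2$. The run has $O(M)$ stages, and $q=O(r)$ in this case.

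*Long times.* The clock line now has delay $k$. It applies $\mathsf C_P$ and then $W(1)$ on the carriers. A second line, with delay one, contains one port per cell and applies $iU_B(u)$.

Let $b$ and $f$ be the port vectors returning from these two lines, and let $p$ and $f'$ be those sent into them. On the kernel of $P$ the junction returns each line to itself. On the range of $P$ it acts by the reflection

$$\begin{pmatrix}p\\f'\end{pmatrix}=\frac1{k+1}\begin{pmatrix}k-1&2\sqrt k\\2\sqrt k&1-k\end{pmatrix}\begin{pmatrix}b\\f\end{pmatrix}.$$

In the solution of (2), $p$ and $b$ lie in the range of $P$, and

$$f-f'=\sqrt k\,(p-b),\qquad p+b=\sqrt k\,P(f+f').$$

Equation (6) gives $p+b=-W(-u)G_0W(u)(p-b)$. By (5), $p=(\dot\psi+\psi)/\sqrt2$ and $b=z^k(\dot\psi-\psi)/\sqrt2$. Solving for $\dot\psi$, we obtain

$$F(z)=z^{kR}e^{-R(iA+G(z))},\qquad G=(1+\sigma G_0)^{-1}(G_0+\sigma),\qquad \sigma=\frac{1-z^k}{1+z^k}.$$

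The inverse exists for $|z|<1$, because $\sigma^{-1}$ and $G_0$ both have positive Hermitian part.

On the disc $|z-1|\le\rho=1/(10k)$ we have

$$|z|^k\le e^{0.1},\qquad |\sigma|\le0.06,\qquad \|G_0\|\le1.35,$$

and hence $\|G\|\le1.6$. So $F$ continues analytically to this disc, with $\|F\|\le e^{2R}$ and $F(1)=e^{-iHt}$.

Let $n=1000k$ and $N=Mn$. Let $D$ be a sum of $M$ independent uniform variables on $\{0,\dots,n-1\}$. Let $\gamma$ be the boundary of the union of the discs $|z|\le1-1/n$ and $|z-1|\le\rho$. Moving the contour in (3) to $\gamma$ crosses only the pole at $1$, so the integral over $\gamma$ equals $\widetilde F-F(1)$.

On $\gamma$ we have $|z|^{-n}\le3$, $|z|\le1.1$ and $|z-1|\ge\rho$. Therefore

$$\Big|\frac1n\sum_{j<n}z^{-j}\Big|\le\frac{\rho}{20|z-1|},\qquad |g(z)|\le3^M\Big(\frac{\rho}{20|z-1|}\Big)^M\le\frac{6^{-M}\rho}{|z-1|}.$$

Since $\oint_\gamma\rho\,|z-1|^{-2}|dz|=O(1)$, the error is $O(e^{2R}6^{-M})$. Some $M=O(R)$ makes it an arbitrarily small constant times $\epsilon^2$. The $4N$ ticks form $Q=O(R)=O(r)$ stages, and $Qk=O(q)$.

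*Amplification.* One round of oblivious amplitude amplification [16] uses three runs, one of them inverted, and block-encodes $\frac32\widetilde F-\frac12\widetilde F\widetilde F^\dagger\widetilde F$. If $\|\widetilde F-e^{-iHt}\|\le\delta$, this operator is within $O(\delta)$ of $e^{-iHt}$. The full output vector is then within $O(\sqrt\delta)$ of the target. The choices above make this at most $\epsilon$. ∎

## 4 Hybrid Random Clock and Transducer Protocol

We now replace the continuous clock by a flag qubit, numbered $0$, and $\kappa\ge3$ clock qubits. The procedure is as follows:

1. Draw $\ell$ uniformly from $[2,4]$ and then $u_0$ uniformly from $[-\ell/2,0]$. These are the only random choices.
2. Sample the port on the grid $u_x=u_0+hx$, where $h=\ell2^{-\kappa}$ and $0\le x<2^\kappa$.
3. Apply the evolutions controlled by the first $m$ clock qubits at every stage.
4. Place the evolution controlled by each later qubit $\nu$ on a line of delay $\nu^2$.

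Clock qubit $j$ holds the $j$th most significant bit of $x$. Extend port functions by zero outside $[0,1]$, and define the sampling map

$$J(c\oplus\phi)=c\,|0\rangle|+\rangle^{\otimes\kappa}+\sqrt h\sum_x\phi(u_x)|1\rangle|x\rangle .$$

For each fixed $\phi\in L^2$ this is defined almost surely.

Let $\Pi_j=|+\rangle\langle+|$ and the Pauli operator $Y_j$ act on qubit $j$. For $j\ge1$, let $\chi_j$ be the projector onto the states $|1\rangle|x\rangle$ with $u_x\in[0,1]$. Let $\chi_0=\chi_1+|0\rangle\langle0|\otimes1$. The discrete version of $\mathsf K$ is

$$\mathsf K_h=-i\sum_{j=0}^\kappa c_j\,\chi_jY_j\Pi_{j+1}\cdots\Pi_\kappa\chi_j,\qquad c_0=\sqrt{\ell/2},\quad c_j=\ell2^{-j-1}\ \ (j\ge1). \tag{7}$$

The order of two integers is decided by their first differing bit. The terms with $j\ge1$ therefore sum to the matrix $\frac h2\operatorname{sgn}(x-x')$ on the grid points in $[0,1]$. Thus $\mathsf K_hJ$ differs from $J\mathsf K$ only in that both integrals are replaced by Riemann sums. Note that $c_j\le2^{1-j}$ for all $j$.

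**Lemma 4.1.** *If $n$ is a positive integer and $\theta$ is uniform on $[\theta_0,2\theta_0]$, then*

$$\mathbb E\Big[\mathbf 1_{\theta>\pi/2}\,\frac{\sin^2n\theta}{\sin^2\theta}\Big]\le5n .$$

*Proof.* The expectation vanishes unless $\theta_0\ge\pi/4$. The ratio has integral $n\pi$ over a period of length $\pi$, and $1+\theta_0/\pi$ periods cover the interval. The mean is therefore at most $n(1+\pi/\theta_0)\le5n$. ∎

**Lemma 4.2 (Random Sampling).** *Let $\zeta\in\mathcal X\otimes\mathcal R\otimes\mathcal H$ be independent of $\ell$ and $u_0$. Then, with absolute constants:*

- *(a) $\mathbb E\|J\zeta\|^2=\|\zeta\|^2$.*
- *(b) $\mathbb E\|(\mathsf K_hJ-J\mathsf K)\zeta\|^2=O(2^{-\kappa})\|\zeta\|^2$.*
- *(c) $\mathbb E\big\|(1-\Pi_\nu)\prod_{j<\mu<\nu}\Pi_\mu\,J\zeta\big\|^2=O(2^{j-\nu})\|\zeta\|^2$ for $0\le j<\nu\le\kappa$.*

*Proof.* Let $\phi$ be the port component of $\zeta$. If $\ell/2$ is an integer multiple of $\Delta$, then $u_0$ is uniform modulo $\Delta$. For any $f\ge0$ and any fixed $y$, it follows that

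$$\mathbb E_{u_0}\,\Delta\sum_{n\in\mathbb Z}f(u_0+y+n\Delta)=\int_{\mathbb R}f. \tag{8}$$

The grid extends over $[0,1)$, so taking $\Delta=h$ proves (a).

For (b), define the errors of the trapezoidal rule,

$$E_\pm\phi(u)=h\sum_{n=0}^{2^\kappa}{}''\,\phi(u\mp nh)-\int_0^\ell\phi(u\mp v)\,dv,$$

where the double prime halves the two end terms. Fix a grid point $u_x\in[0,1]$. The Riemann sum for the integral with kernel $\operatorname{sgn}$ has error $(E_+-E_-)\phi(u_x)$. The Riemann sum for $\int\phi$ has error $(E_++E_-)\phi(u_x)$, whichever such point is chosen.

There are at least $1/(2h)$ such points. Hence

$$\|(\mathsf K_hJ-J\mathsf K)\zeta\|^2=O\Big(h\sum_x\sum_\pm\|E_\pm\phi(u_x)\|^2\Big).$$

By (8), the mean over $u_0$ is $O(\sum_\pm\|E_\pm\phi\|_{L^2(\mathbb R)}^2)$.

The operators $E_\pm$ are Fourier multipliers. At frequency $\omega$, with $\theta=|\omega|h/2$, summing the geometric series gives the modulus

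$$h\,|\sin(2^\kappa\theta)|\,|\cot\theta-1/\theta| .$$

The last factor is at most $1$ for $\theta\le\pi/2$, and at most $2/|\sin\theta|$ otherwise. By Lemma 4.1, the mean square over $\ell$ is at most $2^{4-2\kappa}(1+20\cdot2^\kappa)$, for every $\omega$. Plancherel's theorem gives (b).

For (c), the carrier is annihilated by $1-\Pi_\nu$. The case $j=0$ follows from the case $j=1$ by dropping $\Pi_1$, or from (a) if $\nu=1$. So assume $j\ge1$. Let $\mathsf t_\mu$ be translation by $\ell2^{-\mu}$, and put

$$\Phi=\frac{1-\mathsf t_\nu}2\prod_{j<\mu<\nu}\frac{1+\mathsf t_\mu}2 .$$

The squared norm in (c) equals $h2^{\nu-j}\sum_x\|\Phi\phi(u_x)\|^2$, summed over those $x$ whose bits $j+1,\dots,\nu$ vanish. These points lie in $2^{\kappa-\nu}$ arithmetic progressions with difference $\ell2^{-j}$. By (8), the mean over $u_0$ is at most $\|\Phi\phi\|^2_{L^2(\mathbb R)}$.

With $\theta=|\omega|\ell2^{-\nu}$ and $n=2^{\nu-j-1}$, the multiplier of $\Phi$ has squared modulus

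$$\sin^2(\theta/2)\,\frac{\sin^2n\theta}{n^2\sin^2\theta}.$$

This is at most $1/(2n^2)$ for $\theta\le\pi/2$. By Lemma 4.1, its mean over $\ell$ is at most $6/n$, and Plancherel's theorem gives (c). ∎

Part (c) says that a sampled state is unlikely to pass many consecutive tests $\Pi_\mu$ and then fail the next. Each term of (7) is a conjunction of such tests, so its later tests should seldom be needed. The next lemma makes this precise. Its construction is modeled on weighted span programs for AND and OR [15].

Let $V_j$ be $W(\ell2^{-j})$ controlled on clock qubit $j$. For $1\le m\le\kappa$ define

$$V_{\le m}=W(u_0)\prod_{j=1}^mV_j,\qquad V_{>m}=\prod_{j>m}V_j,\qquad \widetilde J=V_{>m}J.$$

**Lemma 4.3.** *There is a network with a query-free junction and lines $\nu=m+1,\dots,\kappa$, each of whose unitaries uses two queries to $W$, with the following property. For every fixed unit vector $\varphi$, it has a steady state satisfying*

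$$\|\xi-\widetilde J\varphi\|_{\rm rms}+\|\xi'-\widetilde J\mathsf C\varphi\|_{\rm rms}=O(2^{-\kappa/2}),\qquad \mathbb E\|v_\nu\|^2=O(2^{-\nu/2}).$$

*The same holds with $\mathsf C$ replaced by a controlled $\mathsf C^{\pm1}$, with the same line unitaries.*

*Proof.* For $\alpha=(j,\pm)$, put $c_\alpha=\pm c_j$. Let $\pi_{\alpha j}=(1\pm Y_j)/2$, and let $\pi_{\alpha\nu}=\Pi_\nu$ for $\nu>j$. Set

$$\tilde\pi_{\alpha\nu}=V_{>m}\pi_{\alpha\nu}V_{>m}^\dagger .$$

This equals $\pi_{\alpha\nu}$ if $\nu\le m$, and $V_\nu\pi_{\alpha\nu}V_\nu^\dagger$ otherwise. For fixed $\alpha$ these projectors commute. Call their product $\tilde\pi_\alpha$. By (7),

$$\widetilde{\mathsf K}:=V_{>m}\mathsf K_hV_{>m}^\dagger=-i\sum_\alpha c_\alpha\chi_j\tilde\pi_\alpha\chi_j .$$

Line $\nu$ contains one copy of the public space for each $\alpha$ with $j\le\nu$, and it applies $1-2\tilde\pi_{\alpha\nu}$ to that copy. The entire line needs only one $V_\nu^\dagger$ and one $V_\nu$.

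Write a vector of the network as $\mathbf w=w\oplus\bigoplus w_{\alpha\nu}$. With weights $\eta_{j\nu}=2^{(3j-\nu)/2}$, define

$$\Gamma_\alpha\mathbf w=\Big(\prod_{j\le\mu\le m}\pi_{\alpha\mu}\Big)\chi_jw+\sum_{\nu>m,\ \nu\ge j}\sqrt{\eta_{j\nu}}\,w_{\alpha\nu},\qquad \mathbb K=-i\sum_\alpha c_\alpha\Gamma_\alpha^\dagger\Gamma_\alpha .$$

The junction is $S=(1-\mathbb K)(1+\mathbb K)^{-1}$. It is unitary and makes no queries.

Let $\zeta=(1+\mathsf K)^{-1}\varphi$. This vector is deterministic and has norm at most one. Choose

$$w=\widetilde J\zeta,\qquad w_{\alpha\nu}=-\eta_{j\nu}^{-1/2}(1-\tilde\pi_{\alpha\nu})\Big(\prod_{j\le\mu<\nu}\tilde\pi_{\alpha\mu}\Big)\chi_jw .$$

The sum defining $\Gamma_\alpha\mathbf w$ telescopes to $\tilde\pi_\alpha\chi_jw$. Therefore

$$\mathbb K\mathbf w=\widetilde{\mathsf K}w\oplus\bigoplus y_{\alpha\nu},\qquad y_{\alpha\nu}=-ic_\alpha\sqrt{\eta_{j\nu}}\,\tilde\pi_\alpha\chi_jw .$$

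The projector $\tilde\pi_{\alpha\nu}$ annihilates $w_{\alpha\nu}$ and fixes $y_{\alpha\nu}$. The line unitary thus sends $w_{\alpha\nu}-y_{\alpha\nu}$ to $w_{\alpha\nu}+y_{\alpha\nu}$. Since $S(1+\mathbb K)\mathbf w=(1-\mathbb K)\mathbf w$, we have the steady state

$$\xi=(1+\widetilde{\mathsf K})w,\qquad \xi'=(1-\widetilde{\mathsf K})w,\qquad v_\nu=\bigoplus_\alpha(w_{\alpha\nu}-y_{\alpha\nu}).$$

Now $(1+\mathsf K)\zeta=\varphi$ and $(1-\mathsf K)\zeta=\mathsf C\varphi$. Lemma 4.2(b) therefore gives the first estimate.

For the second, $\chi_jJ\zeta$ is the sample of either $\zeta$ or its port component. Apply Lemma 4.2(c), dropping the factor $\pi_{\alpha j}$, or apply Lemma 4.2(a) when $\nu=j$. Together with (a) for $y_{\alpha\nu}$, this gives

$$\mathbb E\|w_{\alpha\nu}\|^2=O(\eta_{j\nu}^{-1}2^{j-\nu}),\qquad \mathbb E\|y_{\alpha\nu}\|^2=O(4^{-j}\eta_{j\nu}).$$

Both are $O(2^{-(j+\nu)/2})$. Summing over $\alpha$ yields $O(2^{-\nu/2})$.

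For $\mathsf C^{-1}$, reverse the signs of $\mathsf K$ and of all $c_\alpha$. For a controlled gate, apply $S$ only on the range of the control, and take $v_\nu=0$ on its kernel. ∎

**Proposition 4.4 (Compiling a Clock Circuit).** *Let $U$ be a clock circuit of $Q$ stages. For suitable $m=O(L)$ and $\kappa=O(\log(Q/\epsilon))$, there is a random circuit $\widetilde U$ such that every fixed unit vector $\varphi$ satisfies*

$$\big\|\widetilde U|0\rangle\widetilde J\varphi-|0\rangle\widetilde JU\varphi\big\|_{\rm rms}\le\epsilon .$$

*It makes $O(Qk)$ queries to $U_B$ and $O(QL)$ queries to $W$.*

*Proof.* Let $T$ be a sequence of plain gates. Form $\overline T$ by replacing $U_B(u)$ with $U_B$ and using the flag to distinguish the carrier from the port.

The operator $V_{\le m}V_{>m}$ applies $W(u_x)$ when the clock reads $x$, and $W(u_x)U_B(u_x)=U_BW(u_x)$. It commutes with the other plain gates. Consequently the following identity is exact:

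$$\widetilde JT=\widehat T\widetilde J,\qquad \widehat T=V_{\le m}^\dagger\overline TV_{\le m}. \tag{9}$$

Write stage $s$ as $\mathsf C_sT_s$, and set $\varphi_0=\varphi$ and $\varphi_s=\mathsf C_sT_s\varphi_{s-1}$. These vectors belong to the continuous protocol, so they do not depend on the random grid. Lemma 4.3 therefore applies to $\mathsf C_s$ with input $T_s\varphi_{s-1}$.

Use the resulting networks in Lemma 2.2, with unitaries $\widehat T_s$, delays $d_\nu=\nu^2$ and $\xi_0'=\widetilde J\varphi$. By (4), (9) and the triangle inequality for $\|\cdot\|_{\rm rms}$, the error is

$$O\Big(Q2^{-\kappa/2}+\Big(\sum_{\nu>m}\nu^22^{-\nu/2}\Big)^{1/2}\Big).$$

This is at most $\epsilon$ for $m$ and $\kappa$ of the stated sizes. In particular, $m$ does not depend on $Q$.

Pad the stages so that their queries occur in the same order. Then $\bigoplus_s\widehat T_s$ uses $O(k)$ queries to $U_B$ and $2m+O(1)$ queries to $W$. The direct sum of all lines with index $\nu$ uses two queries to $W$. The total number of queries to $W$ is at most

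$$2Q(2m+O(1))+\sum_{\nu>m}\frac{4Q}{\nu^2}=O(QL).\qquad∎$$

**Theorem 4.5 (Hybrid Random Clock and Transducer I.P. Simulation).** *Under the assumptions of Section 2.1, there is a random circuit that simulates $H=A+B$ to error $\epsilon$ for every $A$. For every outcome of its random choices, it uses*

$$O\!\left(\lambda t+\frac{L}{\log(e+L/(\lambda t))}\right)=O(q)$$

*queries to PREPARE and SELECT, and*

$$O(rL)\subseteq O\big((\beta t+L)L\big)$$

*queries to $W$. It needs $O(a+\log(\lambda t/\epsilon))$ ancillas and $O(q\,(a+\operatorname{polylog}(\lambda t/\epsilon)))$ further one- and two-qubit gates.*

*Proof.* Take the circuit of Theorem 3.2. Sampling its input gives $V_{>m}|0\rangle|+\rangle^{\otimes\kappa}|0\rangle_{\mathcal R}\psi$, which we prepare with at most $\kappa$ queries.

Replace the three clock circuits using Proposition 4.4, with the same grid for all three. The gates of type (i) between them act only on the flag and $\mathcal R$, so they carry over exactly and without queries. All the circuits are unitary, so their errors add.

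By Lemma 4.2(a), the error of Theorem 3.2 is unchanged in the norm $\|\cdot\|_{\rm rms}$ after sampling. The final state is thus within $4\epsilon$ of $V_{>m}|0\rangle|+\rangle^{\otimes\kappa}|0\rangle_{\mathcal R}e^{-iHt}\psi$, with the pipeline labels in their zero state. Undo the initial preparation and rescale $\epsilon$.

The query counts follow from $Qk=O(q)$, $Q=O(r)$ and $\kappa=O(rL)$. Appendix A counts the gates and ancillas. ∎

Since $(\beta t+L)L=O(\beta^2t^2/\epsilon)$, the total query count is never asymptotically larger than that of [1]. The price is control of $W$ and logarithmically many additional qubits.

Some papers count an entire clock-controlled evolution as one query. Under that convention we may take $m=\kappa$, and the protocol makes $O(r)$ such queries on a clock whose size is independent of $A$.

## 5 Lower Bounds

We now show that the number of evolutions under $A$ cannot be greatly reduced. The algorithm may know $B$ completely and use arbitrary additional gates. It draws classical randomness and then runs a circuit with at most $Q_W$ controlled queries to $W$. Part (a) below is a hybrid argument [17]. Part (b) uses trigonometric polynomials, as in lower bounds for phase estimation [18].

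**Theorem 5.1.** *Suppose that $\beta t\ge1$ and $\epsilon\le1/4$. Suppose also that for all one-qubit $A$ and $B$ with $\|B\|\le\beta$, the algorithm implements $e^{-i(A+B)t}$ to error $\epsilon$ in diamond norm. Then:*

- *(a) $Q_W=\Omega(\beta t)$.*
- *(b) $Q_W\ge\log_2(1/\epsilon)$.*
- *(c) The query times cannot be fixed deterministically, however large $Q_W$ is.*

*Proof.* For (b), take $A=\omega|1\rangle\langle1|$ and $B=X/t$. Start in $|0\rangle$ and measure in the computational basis. The true probability of outcome $1$ is $\sin^21>0.7$ at $\omega=0$, and it tends to zero as $\omega\to\infty$. The algorithm reproduces it to within $\epsilon/2$.

Fix the random choices. A controlled query has the form $\Pi+e^{-i\omega s}(1-\Pi)$ for a projector $\Pi$. The probability of outcome $1$ is therefore

$$p(\omega)=\Big\|\sum_ye^{-i\omega y}w_y\Big\|^2,$$

where $y$ ranges over at most $2^{Q_W}$ distinct subset sums of the query times.

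As $\Omega\to\infty$, the mean of $p$ over $[\Omega,2\Omega]$ tends to $\sum_y\|w_y\|^2$. By the Cauchy–Schwarz inequality this is at least $2^{-Q_W}p(0)$. Averaging over the random choices, with dominated convergence, gives

$$\epsilon/2\ge2^{-Q_W}(0.7-\epsilon/2)\ge2^{-Q_W-1}.$$

For (c), suppose the times are fixed. Dirichlet's simultaneous approximation theorem gives arbitrarily large $\omega$ for which all the phases $e^{-i\omega s}$ are arbitrarily close to $1$. Then $p(\omega)$ is close to $p(0)>1/2$, while correctness requires $p(\omega)\le\epsilon/2+o(1)$.

For (a), part (b) lets us assume that $\beta t$ is large. Take

$$B=\beta X,\qquad A_\pm=\omega Z\pm\beta X,\qquad \omega=\frac{4\beta^2t}{\pi}-\frac{\pi}{4t}.$$

The operators $A_\pm$ have the same spectrum, so $\|e^{-iA_+s}-e^{-iA_-s}\|\le2\beta/\omega$ for every $s$. The algorithm's two outputs therefore differ by at most $4Q_W\beta/\omega$ in trace norm.

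On the other hand, $A_-+B=\omega Z$, while $A_++B$ has eigenvalues $\pm\sqrt{\omega^2+4\beta^2}=\pm(\omega+\pi/(2t))$. Thus $e^{-i(A_++B)t}$ is within $O(\beta/\omega)$ of $-iZe^{-i\omega tZ}$. On the input $|+\rangle$, the two true outputs have trace-norm distance $2-O(\beta/\omega)$. It follows that $Q_W=\Omega(\omega/\beta)=\Omega(\beta t)$. ∎

For the other oracle, $\Omega(q)$ queries are necessary already when $A=0$ and $\beta=\lambda$ [4, Corollary 60]. That result concerns block encodings of the evolution. It applies to any circuit satisfying (1), because averaging the random choices coherently gives such a block encoding.

Theorem 5.1 also shows that the $\log(1/\epsilon)/\log\log(1/\epsilon)$ scaling of qubitization cannot be attained for $W$ uniformly in $A$.

## 6 Collective Neutrino Oscillations

Consider the Hamiltonian for $n$ neutrinos studied in [1, Section 6]:

$$H=\frac v2\sum_jZ_j+\sum_j\frac{\omega_j}2\,\vec b\cdot\vec\sigma_j+\frac{\mu}{2n}\sum_{j<j'}J_{jj'}\,\vec\sigma_j\cdot\vec\sigma_{j'} .$$

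Here $|\vec b|=1$, $|\omega_j|\le\mu$ and $0\le J_{jj'}\le2$. The matter potential $v$ is proportional to the electron density and can be very large.

**Corollary 6.1.** *For $\mu t\ge1$, this Hamiltonian can be simulated to error $\epsilon$ with $O(n^3\mu t\operatorname{polylog}(n\mu t/\epsilon))$ one- and two-qubit gates, independently of $v$.*

*Proof.* Let $A$ be the first sum. A controlled $W(s)$ then costs $O(n)$ gates. The remainder has $O(n^2)$ Pauli terms with total weight $O(n\mu)$, so PREPARE and SELECT cost $O(n^2\log n)$ gates. Apply Theorem 4.5 with $\beta=\lambda=\Theta(n\mu)$. ∎

The density-independent bound in [1] is $O(n^3\mu^2t^2/\epsilon)$. As in that work, we do not count the classical computation of rotation angles.

## 7 Conclusions

A quantum clock on a randomly dilated and shifted grid combines the independence of $\|A\|$ offered by classical sampling with the time and precision scaling of coherent methods. Querying the finer clock qubits less often removes the remaining logarithm of time. At constant error, $O(\lambda t)$ queries to the block encoding and $\Theta(\beta t)$ evolutions under $A$ suffice, with no logarithmic overhead.

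The joint dependence on time and precision remains open for $W$. We have shown that it lies between $\beta t+L$ and $(\beta t+L)L$. The factor $L$ arises from the $m$ clock qubits that we query at every stage. We have also not optimized constants, and we make no claim about performance on small instances.

## Appendix A: Gate and Ancilla Counts

Put $b=\log(\lambda t/\epsilon)$, in the original units. The clock has $\kappa=O(b)$ qubits. The labels for cells, slots, stages and lines range over polynomially many values in $\lambda t$ and $L$, so they also occupy $O(b)$ qubits. There are three sources of gates.

**Plain gates.** A tick of either network in Section 3 consists of arithmetic on labels, a test of $P$, and at most one two-dimensional reflection. The stages of a run differ only in the value of the tick counter, apart from truncation of the first and last stages. Their direct sum therefore costs $O(k(a+\operatorname{poly}b))$ gates. It is applied $O(Q)$ times, and $Qk=O(q)$.

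**The junction of Lemma 4.3.** Since $\nu\ge j$, we have $\eta_{j\nu}\le2^j$. Together with $c_j\le2^{1-j}$, this shows that $\mathbb K$ is a linear combination of $O(\kappa^3)$ terms with coefficients of modulus at most $2$. Each term is a product of one-qubit projectors, interval tests $\chi_j$, and a transition between two labels.

Thus $\mathbb K$ has a block encoding with normalization $O(\kappa^3)$, using $\operatorname{poly}\kappa$ gates and $O(\kappa)$ ancillas. All singular values of $1+\mathbb K$ are at least one. Singular value inversion followed by oblivious amplitude amplification [4] implements the unitary $S=2(1+\mathbb K)^{-1}-1$ to error $\delta$ with $\operatorname{poly}(\kappa,\log(1/\delta))$ gates.

We take $\delta=\Theta(\epsilon/Q)$, so the $O(Q)$ applications add only $O(\epsilon)$ to the error. Computing the control costs another $O(a+\operatorname{poly}b)$ gates per application.

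**Windows and reflections.** The states in Lemmas 2.1 and 2.2 have $O(q)$ amplitudes and can each be prepared with $O(q)$ gates. They are used a constant number of times, outside the pipelined stages. The two reflections in the amplification step cost $O(a+b)$ gates.

The total is $O(q(a+\operatorname{poly}b))$ gates and $O(a+b)$ ancillas, as stated in Theorem 4.5.
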